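\documentclass{elsart}
\usepackage{amsmath}
\newcommand{\vb}{\vec b}
\newcommand{\vr}{\vec\rho}

\begin{document}
\begin{frontmatter}
\title{Equivalent photon numbers to all orders in the nuclear charge:
capture, ionization and lepton spectra in very peripheral collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equivalent photon method treats the field of a fast nucleus in first order,
although $Z\alpha\approx0.6$ for heavy ions. We remove this restriction for
processes in which one electron is observed. In the high energy limit, all higher
orders in the projectile charge add up to the constant
$-(2Z^2\alpha/\pi)f(Z\alpha)$ in the equivalent photon number, where $f$ is the
Bethe--Maximon function. The field of the other nucleus is kept exactly, and the
electron may be bound or slow. For bound-free pair production the correction is
$-2.2\%$ for PbPb at the LHC and $-3.9\%$ for AuAu at RHIC. Applied to both
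nuclei, the result gives the Coulomb correction to the rapidity and transverse
momentum distribution of free electrons in elementary form, including the
non-logarithmic term. Published numerical solutions of the Dirac equation for
capture and ionization are reproduced without a free parameter.
\end{abstract}
\begin{keyword}
equivalent photons, Coulomb corrections, bound-free pair production,
relativistic heavy ion collisions.
\end{keyword}
\end{frontmatter}

\section{Introduction and Purpose}

Most of the interactions that occur in a heavy ion collider are electromagnetic.
The review by Baur, Hencken, Trautmann, Sadovsky and Kharlov \cite{Review}
builds their theory on the one-photon formula
\begin{equation}
\sigma=\int\frac{d\omega}{\omega}\,n(\omega)\,\sigma_\gamma(\omega)
\label{epa}
\end{equation}
and its two-photon counterpart. The photon number $n(\omega)$ is proportional to
$Z^2$, because one photon is taken from the nucleus. Electrons are so light that
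they readily exchange several.

This matters in practice for bound-free pair production,
\begin{equation}
Z_1+Z_2\to(Z_1+e^-)+e^++Z_2 ,
\label{bfpp}
\end{equation}
which limits the PbPb luminosity of the LHC \cite{Klein,Contreras}. Its reference
cross sections \cite{Meier}, adopted in \cite{Review}, are exact in $Z_1\alpha$
but of lowest order in $Z_2\alpha$.

Our purpose is to make Eq.~(\ref{epa}) exact in both charges for one-electron
observables, in the limit of high beam energy. Chapter~\ref{sec:main} derives the
general result. Chapter~\ref{sec:capture} applies it to capture and ionization,
and Chap.~\ref{sec:free} to the two-photon production of free electrons. The
luminosities for heavy final states are not affected.

As in \cite{Meier}, the nuclei are point charges on straight lines, and the
interaction among the leptons is neglected. We set $\hbar=c=1$ and
$\eta_k=Z_k\alpha$. The electron mass is $m$, and $\gamma=2\gamma_{lab}^2-1$ is
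the Lorentz factor of nucleus 2 (the projectile) in the rest frame of nucleus 1
(the target).

\subsection{A Short History of Coulomb Corrections}

The function
\begin{equation}
f(\eta)=\eta^2\sum_{n=1}^\infty\frac{1}{n(n^2+\eta^2)}
\label{f}
\end{equation}
occurs in Bloch's stopping power \cite{Bloch} and in the high energy
photoproduction of pairs \cite{DBM}. In the eikonal description of
photoproduction it comes from the scattering of a small dipole on a Coulomb
field \cite{BKS,IM,KTV}. The same mechanism was used for the interaction of fast
dimesoatoms with matter \cite{ATV}. The integral Eq.~(\ref{W}) below is this
known dipole result.

For free pairs in ion collisions, Ivanov, Schiller and Serbo \cite{ISS} found the
leading logarithm of the Coulomb correction. Lee and Milstein \cite{LM00,LM01}
traced it to the large distance behavior of the eikonal phase and obtained the
leading term involving both nuclei. Their work is the closest in method to ours.
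They later added the next logarithm of the total cross section, with one nucleus
in lowest order \cite{LM09}. Baltz computed all-order spectra numerically
\cite{Baltz05}. The treatments that are exact in both charges require leptons
that are fast with respect to both nuclei, so they do not cover
Eq.~(\ref{bfpp}).

For capture and ionization, Baltz \cite{Baltz97} solved the Dirac equation in the
limit $\gamma\to\infty$. He evaluated the amplitudes numerically at selected
impact parameters \cite{Baltz97,Baltz00}. For capture he used a set of states
that carries 61\% of the first-order cross section. The resulting reduction has
been quoted as less than 1\% \cite{Review}, as 2--3\% \cite{Baltz99}, and as
almost 10\% \cite{Baltz05}. The later evaluation in \cite{Aste} leaves it out.
We start from Baltz's amplitude and carry out both the impact parameter integral
and the complete sum over states. To our knowledge this has not been done before.

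\section{From First-Order to All-Order Equivalent Photon Numbers}
\label{sec:main}

We first state the result. Consider a transition of one electron in the exact
field of the target. In lowest order in $\eta_2$ its cross section has the high
energy form
\begin{equation}
\sigma^{(1)}=C\ln\gamma+D,\qquad
C=\frac{2Z_2^2\alpha}{\pi}\int\frac{d\omega}{\omega}\,\sigma_\gamma(\omega).
\label{first}
\end{equation}
To all orders in $\eta_2$ the cross section is
\begin{equation}
\sigma=C\,\bigl[\ln\gamma-f(\eta_2)\bigr]+D ,
\label{main}
\end{equation}
with the same $C$ and $D$, up to terms that vanish as $\gamma\to\infty$.

Higher orders arise in close collisions, where all multipoles contribute. One
might therefore expect them to depend on the details of the wave functions.
However, the Coulomb field has no length scale. After integration over the impact
parameter, only the transition dipole moment survives, and that moment also
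determines $C$.

\subsection{The Semiclassical Description at High Energy}

We use the two premises on which the existing high energy calculations rest
\cite{BRW,Baltz95,Baltz97,Baltz00}.
\begin{enumerate}
\item[(i)] At fixed impact parameter $\vb$ and for $\gamma\to\infty$, the field of
the projectile may be replaced by its limiting form, which is concentrated on the
plane $t=z$.
\item[(ii)] At large $b$ first-order theory becomes exact. Its relative error
falls like a power of $1/b$, uniformly in $\gamma$.
\end{enumerate}
These premises are taken over and not proved here. No further approximation is
made in this chapter.

Write $\vec r=(\vr,z)$, and let $\phi_n$ be the eigenfunctions of the Dirac
Hamiltonian $H$ of the target, with energies $E_n$. In the limit (i) the exact
transition amplitude is (Eq.~(10) of \cite{Baltz97})
\begin{equation}
a_{fi}=\delta_{fi}+\langle\phi_f|(1-\alpha_z)\,e^{i\omega z}
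\,(e^{i\chi}-1)|\phi_i\rangle,\qquad
\chi(\vr)=-2\eta\ln\frac{|\vb-\vr|}{b}.
\label{baltz}
\end{equation}
Here $\omega=E_f-E_i$ and $\eta=\eta_2$. The denominator $b$ only fixes an overall
phase.

Restrict each solution of the Dirac equation to the plane $t=z$, so that
$\phi_n$ becomes $\psi_n=\phi_ne^{-iE_nz}$, and define
\begin{equation}
(\varphi,\psi)=\int d^2\rho\,dz\;\varphi^\dagger(1-\alpha_z)\psi .
\end{equation}
This is the flux of the conserved Dirac current through that plane. Bound states
and wave packets of massive particles cross the plane completely, so for them it
equals the ordinary scalar product. Thus $a_{fi}=(\psi_f,e^{i\chi}\psi_i)$.

In every case that we need, one normalized state $\psi$ is fixed, and a set of
states orthogonal to it is summed over. Let $\Pi$ be the orthogonal projector on
that set, so that $\Pi\psi=0$. The exact and first-order probabilities are
\begin{equation}
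P(\vb)=\|\Pi e^{i\chi}\psi\|^2,\qquad P^{(1)}(\vb)=\|\Pi\chi\psi\|^2 .
\label{P}
\end{equation}
For ionization, $\psi$ is the initial state and $\Pi$ projects on the positive
continuum. For pair production, $\psi$ is the final electron state and $\Pi$
projects on the negative continuum. In that case $\chi$ enters Eq.~(\ref{P}) with
the opposite sign, which will not matter because the result is even in $\eta$.

We need only one property of $\psi$: its transverse density
\begin{equation}
w(\vr)=\int dz\,\psi^\dagger(1-\alpha_z)\psi
\end{equation}
is bounded and falls faster than any power of $\rho$. Near the origin
$|\psi|^2=O(r^{2s-2})$ with $s=\sqrt{1-\eta_1^2}$. Hence $w$ is bounded for
$s>1/2$, that is, for $Z_1\le118$. Bound states decay exponentially. Continuum
packets with a smooth momentum amplitude, supported at bounded nonzero momenta,
also decay rapidly on the plane $t=z$, because their phase is not stationary at
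distant points of it.

In the next two sections we prove that
\begin{equation}
\lim_{B\to\infty}\int_{b<B}d^2b\,\bigl[P(\vb)-P^{(1)}(\vb)\bigr]
=-4\pi\eta^2f(\eta)\sum_{j=x,y}\|\Pi\rho_j\psi\|^2 .
\label{identity}
\end{equation}

\subsection{The Impact Parameter Integral for a Single Transition}

Let $\Pi$ project on one normalized state $\varphi$, and put
\begin{equation}
g(\vr)=\int dz\,\varphi^\dagger(1-\alpha_z)\psi,\qquad\int d^2\rho\,g=0 .
\label{g}
\end{equation}
The second equation is the condition $\Pi\psi=0$. For any function $h(\vr)$ the
Schwarz inequality gives $\int|gh|\le(\int w|h|^2)^{1/2}$. So $g$ remains
integrable when multiplied by powers of $\rho$ and $\chi$.

We have $P=|\int ge^{i\chi}|^2$ and $P^{(1)}=|\int g\chi|^2$. Define
\begin{equation}
\theta=\chi(\vr)-\chi(\vr\,')=2\eta\lambda,\qquad
\lambda=\ln\frac{|\vb-\vr\,'|}{|\vb-\vr|}.
\end{equation}
Then
\begin{equation}
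P-P^{(1)}=\int d^2\rho\,d^2\rho'\,g(\vr)\,g^*(\vr\,')
\Bigl[e^{i\theta}-1-i\theta+\tfrac12\theta^2\Bigr].
\label{diff}
\end{equation}
Indeed, by Eq.~(\ref{g}) every term that depends on at most one of the two points
drops out. Of the last three terms in the bracket only
$-\chi(\vr)\chi(\vr\,')$ remains, and it gives $-P^{(1)}$.

The bracket is bounded by $|\theta|^3/6$. As a function of $\vb$, $\theta$ has only
logarithmic singularities and falls like $1/b$. The integral of $|\theta|^3$ over
$\vb$ is therefore finite, and by scaling it is proportional to $d^2$, where
$d=|\vr-\vr\,'|$. The integral of Eq.~(\ref{diff}) over $\vb$ thus converges
absolutely, and we may do the $\vb$ integration first. No regulator is needed.

The imaginary part of the bracket is odd under $\vb\to\vr+\vr\,'-\vb$ and
integrates to zero. The real part is
\begin{equation}
F(\lambda)=\cos2\eta\lambda-1+2\eta^2\lambda^2 .
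\end{equation}
The points $\vb$ with $|\lambda|>\lambda_0$ fill two Apollonius discs, each of
radius $d/(2\sinh\lambda_0)$. Their total area is $\pi d^2/(2\sinh^2\lambda_0)$.
Since $F$ is even and $F(0)=0$,
\begin{equation}
\int d^2b\,F=\int_0^\infty d\lambda\,F'(\lambda)\,\frac{\pi d^2}{2\sinh^2\lambda}
=\pi\eta\,d^2\int_0^\infty d\lambda\,
\frac{2\eta\lambda-\sin2\eta\lambda}{\sinh^2\lambda}.
\end{equation}
Insert $\sinh^{-2}\lambda=4\sum_{n\ge1}ne^{-2n\lambda}$. All terms have the same
sign, and
\begin{equation}
\int_0^\infty d\lambda\,(2\eta\lambda-\sin2\eta\lambda)\,e^{-2n\lambda}
=\frac{\eta^3}{2n^2(n^2+\eta^2)} .
\end{equation}
With Eq.~(\ref{f}) this gives
\begin{equation}
\int d^2b\,F=2\pi\eta^2f(\eta)\,|\vr-\vr\,'|^2 .
\label{W}
\end{equation}
When this is inserted in Eq.~(\ref{diff}), the terms $\rho^2$ and $\rho'^2$ drop
out by Eq.~(\ref{g}). The cross term gives
\begin{equation}
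\int d^2b\,\bigl[P-P^{(1)}\bigr]
=-4\pi\eta^2f(\eta)\,\Bigl|\int d^2\rho\;\vr\,g(\vr)\Bigr|^2 .
\end{equation}
This is Eq.~(\ref{identity}) for a projector of rank one. Both sides are additive
in $\Pi$, so it holds for any finite rank.

\subsection{Summation over the Continuum}

To include infinitely many states we need a bound that does not depend on $\Pi$.
Let $\chi_1=2\eta\,\vb\cdot\vr/b^2$. For $\rho<b/2$ we have $\chi=O(\rho/b)$ and
$\chi-\chi_1=O(\rho^2/b^2)$. The region $\rho>b/2$ contributes less than any power
of $1/b$ to the norms below, because $w$ decays rapidly and $\chi$ is only
logarithmic. For large $b$, therefore,
\begin{equation}
\begin{gathered}
\|\chi^k\psi\|=O(b^{-k}),\qquad\|(\chi-\chi_1)\psi\|=O(b^{-2}),\\
\|(\chi^2-\chi_1^2)\psi\|=O(b^{-3}).
\end{gathered}
\end{equation}
Using $\Pi\psi=0$ and $\|\Pi\|\le1$, we find in norm
\begin{equation}
\Pi e^{i\chi}\psi=i\,\Pi\chi\psi-\tfrac12\Pi\chi_1^2\psi+O(b^{-3}),
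\end{equation}
and hence
\begin{equation}
P-P^{(1)}=-\mathrm{Re}\,(i\chi_1\psi,\Pi\chi_1^2\psi)+O(b^{-4}).
\end{equation}
The first term is odd in $\vb$. The azimuthal average of $P-P^{(1)}$ is thus
$O(b^{-4})$, with a constant independent of $\Pi$. In any bounded range of $b$ we
have $|P-P^{(1)}|\le1+\|\chi\psi\|^2$. This is at most of order $\ln^2b$ at small
$b$, and so is integrable.

Now choose finite-rank projectors that increase to $\Pi$. The probabilities
converge at each $\vb\ne0$, and the right-hand side of Eq.~(\ref{identity})
converges because $\|\rho_j\psi\|$ is finite. Dominated convergence, applied to
the azimuthal average, completes the proof of Eq.~(\ref{identity}).

\subsection{Equivalent Photon Numbers}

It remains to identify the right-hand side of Eq.~(\ref{identity}). The
commutator
$[H,\rho_je^{i\omega z}]=(\omega\alpha_z\rho_j-i\alpha_j)e^{i\omega z}$ gives
\begin{equation}
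\langle\phi_f|(1-\alpha_z)\rho_je^{i\omega z}|\phi_i\rangle
=-\frac{i}{\omega}\langle\phi_f|\alpha_je^{i\omega z}|\phi_i\rangle .
\end{equation}
The right-hand side contains the full matrix element for absorbing a real photon.
For unpolarized photons,
\begin{equation}
\sigma_\gamma(\omega)=\frac{2\pi^2\alpha}{\omega}\sum_{\rm states}\sum_{j=x,y}
\bigl|\langle\phi_f|\alpha_je^{i\omega z}|\phi_i\rangle\bigr|^2\,
\delta(\omega-E_f+E_i),
\end{equation}
where the sum runs over the states in $\Pi$. It follows that
\begin{equation}
4\pi\eta_2^2\sum_j\|\Pi\rho_j\psi\|^2
=\frac{2Z_2^2\alpha}{\pi}\int\frac{d\omega}{\omega}\,\sigma_\gamma(\omega)=C .
\end{equation}

Split the impact parameter integral for $\sigma-\sigma^{(1)}$ at $b=B$. By premise
(i), the inner part tends for $\gamma\to\infty$ to the integral in
Eq.~(\ref{identity}). By premise (ii), the outer part vanishes for $B\to\infty$,
uniformly in $\gamma$, since the first-order probability is $O(1/b^2)$. Hence
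\begin{equation}
\Delta\sigma\equiv\sigma-\sigma^{(1)}\longrightarrow-C\,f(\eta_2),
\label{delta}
\end{equation}
which is Eq.~(\ref{main}).

The projector may select any interval of $\omega$. We can therefore express the
result as a photon number in Eq.~(\ref{epa}):
\begin{equation}
n(\omega)=\frac{2Z_2^2\alpha}{\pi}
\left[\ln\frac{\gamma}{\omega R(\omega)}-f(Z_2\alpha)\right].
\label{n}
\end{equation}
Here $R(\omega)$ is defined as the cutoff that reproduces the full first-order
calculation, and it does not depend on $Z_2$. All higher orders together multiply
this cutoff by $e^{f}$, which is $1.39$ for Pb.

Since $f(\eta)=\zeta(3)\eta^2-\zeta(5)\eta^4+\dots$, the odd orders in
$Z_2\alpha$ vanish in the limiting cross section, and its perturbation series has
radius of convergence $Z_2\alpha=1$.

For pair production, $\omega$ labels the initial negative energy state. Beyond
first order it does not fix the energy of the outgoing positron. Equation~(\ref{n})
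therefore makes no statement about electron--positron coincidences.

\section{Bound-free Pair Production and Ionization}
\label{sec:capture}

\subsection{Cross Sections for RHIC and LHC}

After the collision, the annihilation operator of a bound level $f$ is
\begin{equation}
c_f^{\rm out}=\sum_{E_i>0}a_{fi}\,c_i+\sum_{E_i<0}a_{fi}\,d_i^\dagger ,
\end{equation}
where $c_i$ and $d_i$ annihilate incoming electrons and positrons. In the initial
vacuum the mean occupation of the level is $\sum_{E_i<0}|a_{fi}|^2$, which is
Eq.~(\ref{P}). As for free pairs \cite{BGMP}, this includes events with any number
of additional pairs, so no further unitarity correction is required. It is the
quantity needed for beam loss, except that the rare capture of two electrons by
one ion is counted twice.

Meier et al.\ \cite{Meier} give their results in the form
$\sigma^{(1)}=A\ln\gamma_{lab}+B$, so that $C=A/2$. To all orders in both charges,
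and for each bound level separately,
\begin{equation}
\sigma=A\ln\gamma_{lab}+B-\tfrac12A\,f(Z_2\alpha).
\label{capture}
\end{equation}
Table~\ref{tab:capture} shows the result.\footnote{For Pb, the entries of
\cite{Meier} add up to $A=36.8$~b, whereas 35.5~b is printed in \cite{Review}. We
use the former, which is consistent with the cross sections listed in both
papers.} For the heaviest ions the effect is two to five times the bound of 1\%
stated in \cite{Review}.

\begin{table}[tbh]
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c}\hline\hline
System & $\gamma_{lab}$ & $f(Z\alpha)$ & $A$, b & $\sigma^{(1)}$, b &
$\Delta\sigma$, b & $\Delta\sigma/\sigma^{(1)}$\\ \hline
AuAu, RHIC & 100  & 0.3128 & 28.7 & 114  & $-4.5$   & $-3.9\%$\\
UU, RHIC   & 97   & 0.3949 & 81.5 & 324  & $-16.1$  & $-5.0\%$\\
AgAg, LHC  & 3264 & 0.1285 & 1.01 & 7.55 & $-0.065$ & $-0.9\%$\\
PbPb, LHC  & 2957 & 0.3316 & 36.8 & 272  & $-6.1$   & $-2.2\%$\\ \hline\hline
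\end{tabular}
\end{center}
\caption{Coulomb correction to capture by one of the two ions. $A$ and
$\sigma^{(1)}$ are the sums of the $1s$, $2s$, $2p$ and $3s$ entries in Table~I of
\protect\cite{Meier}.}
\label{tab:capture}
\end{table}

Independent first-order calculations differ by a few percent \cite{Meier,Aste}.
That uncertainty remains in $\sigma$, but it hardly affects the last column.
Collisions with nuclear overlap are unimportant: with capture probabilities of at
most about $10^{-3}$ \cite{Baltz97}, they contribute less than 10~mb.

We have not calculated the corrections that vanish as $\gamma\to\infty$, and
Eq.~(\ref{capture}) is intended for colliders. For Pb on a gold target at the SPS
($\gamma=168$) it would lower the first-order value from 45~b to about 40~b,
while 44.3~b was measured (both values as quoted in \cite{Meier}). A meaningful
comparison there requires those corrections and the effects of the target
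electrons.

\subsection{Comparison with Numerical Solutions of the Dirac Equation}

Equation~(\ref{identity}) holds for any set of states, so it can be tested on the
truncated capture calculation of \cite{Baltz97}. Table~I of that paper gives
$P^{(1)}=2.07\times10^{-6}$ at $b=8000$~fm for PbPb. For that set of states
$C=2\pi b^2P^{(1)}=8.33$~b, and we predict $\Delta\sigma=-2.76$~b. The
contributions of the nine impact parameter intervals listed there add up to
$-2.68$~b.

Ionization tests the dependence on both charges. Tables~IV and~V of
\cite{Baltz00} give the coefficient of $\ln\gamma$ and the constant term of the
all-order cross section, scaled by $Z_1^2/Z_2^2$. Call them $\hat C(Z_1)$ and
$\hat D(Z_1,Z_2)$. Equation~(\ref{main}) requires
\begin{equation}
\frac{\hat D(Z_1,1)-\hat D(Z_1,Z_2)}{\hat C(Z_1)}=f(Z_2\alpha)-f(\alpha)
\label{test}
\end{equation}
for every $Z_1$. For PbPb, for example, the left-hand side is
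$(17090-14190)/8680=0.334$. Table~\ref{tab:ion} lists all twelve available
combinations. They agree with Eq.~(\ref{test}) to about 0.003 or better, while the
size of the bound state changes by two orders of magnitude.

\begin{table}[tbh]
\begin{center}
\begin{tabular}{c|ccccc|c}\hline\hline
Projectile & H & Ne & Ca & Zr & Pb & $f(Z_2\alpha)-f(\alpha)$\\ \hline
Ne & ---   & 0.007 & ---   & ---   & 0.007 & 0.006\\
Ca & 0.025 & ---   & 0.024 & ---   & 0.025 & 0.025\\
Zr & ---   & ---   & ---   & 0.097 & 0.097 & 0.095\\
Pb & 0.329 & 0.335 & 0.334 & 0.335 & 0.334 & 0.332\\ \hline\hline
\end{tabular}
\end{center}
\caption{Left-hand side of Eq.~(\protect\ref{test}) for five one-electron targets,
from the values in \protect\cite{Baltz00} obtained by subtracting the bound state
populations from unity. The rounding of those values gives an uncertainty of
about 0.001.}
\label{tab:ion}
\end{table}

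\section{Strong Field Effects in the Spectrum of Free Electrons}
\label{sec:free}

\subsection{From One Nucleus to Two}

The state $\psi$ may also be an outgoing wave packet. Expectation values in wave
packets determine the one-electron density matrix. Taking premises (i) and (ii)
to hold for its diagonal in momentum space, as is usual, we obtain
\begin{equation}
\frac{d\sigma}{d^3p}=\frac{d\sigma^{(1)}}{d^3p}-f(\eta_2)\frac{dC}{d^3p},\qquad
\frac{dC}{d^3p}=\frac{2Z_2^2\alpha}{\pi}\int\frac{d\omega}{\omega}\,
\frac{d\sigma_\gamma}{d^3p}.
\label{free}
\end{equation}
Here $d\sigma$ counts all produced electrons, and $d\sigma_\gamma$ is the exact
photoproduction spectrum on nucleus 1. The electron may have any fixed energy in
the target frame. The same relation holds for positrons.

Let $y_1$ and $y_2$ be the rapidity intervals between the electron and the two
nuclei, so that $y_1+y_2=\ln2\gamma$. In the central region both are large, and
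both fields are contracted to planes as seen by the electron. As in
\cite{LM00,LM01,Baltz05}, we then use the premises for both nuclei at once. This
neglects terms suppressed by powers of $e^{-y_1}$ or $e^{-y_2}$.

Write $f_k=f(\eta_k)$, and let $dC(y_1;f_1)$ be the coefficient in
Eq.~(\ref{free}). Its first-order term $d\sigma^{(1)}$ still contains nucleus 1
to all orders. To that term we apply Eq.~(\ref{free}) again, with the nuclei
interchanged and the lowest order in $\eta_2$ retained. This gives
\begin{equation}
d\sigma-d\sigma_{\rm Born}=-f_2\,dC(y_1;f_1)-f_1\,dC(y_2;0).
\label{twice}
\end{equation}
The right-hand side involves only real photons.

\subsection{Rapidity and Transverse Momentum Distribution}

Let $E_k$ be the electron energy in the rest frame of nucleus $k$. Define
\begin{equation}
\xi=\frac{m^2}{m^2+p_\perp^2},\qquad u=\xi(1-\xi),\qquad
L_k=\ln\frac{2E_k}{m}=y_k-\tfrac12\ln\xi .
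\end{equation}
The high energy photoproduction spectrum on an unscreened point nucleus, exact in
$\eta_1$ and integrated over the other lepton, is \cite{OM,Tsai}
\begin{equation}
\frac{d\sigma_\gamma}{dx\,d\xi}=\frac{2\alpha\eta_1^2}{m^2}
\Bigl\{(x^2+\bar x^2)(3+2\Gamma)+2x\bar x\,(1+4u\Gamma)\Bigr\},
\end{equation}
where $x=E_1/\omega$, $\bar x=1-x$, and
\begin{equation}
\Gamma=\ln\frac{2\omega x\bar x}{m}-2-f_1=L_1+\ln\bar x-2-f_1 .
\end{equation}
At fixed $\xi$ we have $dx\,d\omega/\omega=dx\,dy$, where $y$ is the electron
rapidity. The integrals over $0<x<1$ at fixed $E_1$ are
\begin{equation}
\begin{aligned}
\int(x^2+\bar x^2)\,dx&=\tfrac23, &
\int(x^2+\bar x^2)\ln\bar x\,dx&=-\tfrac{13}{18},\\
\int x\bar x\,dx&=\tfrac16, &
\int x\bar x\ln\bar x\,dx&=-\tfrac{5}{36}.
\end{aligned}
\end{equation}
They give
\begin{equation}
\frac{dC(y_1;f_1)}{dy\,d\xi}=\frac{16\eta_1^2\eta_2^2}{3\pi m^2}
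\left[(1+u)(L_1-f_1)-\frac{8+17u}{6}\right].
\label{dC}
\end{equation}
Inserting this in Eq.~(\ref{twice}), we find the Coulomb correction to all orders
in both charges:
\begin{equation}
\begin{split}
\frac{d(\sigma-\sigma_{\rm Born})}{dy\,d\xi}
=-\frac{16\eta_1^2\eta_2^2}{3\pi m^2}
\Bigl[&(1+u)\,(f_2L_1+f_1L_2-f_1f_2)\\
&-(f_1+f_2)\,\frac{8+17u}{6}\Bigr].
\end{split}
\label{spectrum}
\end{equation}
This is exact in $p_\perp/m$ and contains no undetermined cutoff. For real nuclei
it applies when $p_\perp$ is well below the inverse nuclear radius. It is
symmetric in the two nuclei, although the derivation was not.

Equation~(\ref{dC}) with $f_1=0$ is the derivative of the Born spectrum with
respect to $y_2$. The Born spectrum is thus linear in each of $y_1$ and $y_2$, and
Eq.~(\ref{spectrum}) can be written as
\begin{equation}
d\sigma(y_1,y_2)=d\sigma_{\rm Born}(y_1-f_1,\,y_2-f_2).
\label{rescale}
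\end{equation}
A lowest order calculation therefore gives the all-order central spectrum if the
Lorentz factor of each beam is multiplied by $e^{-f}$, which is $0.718$ for Pb.

The integrals over $0<\xi<1$ of $1+u$, of $-(1+u)\ln\xi$ and of $(8+17u)/6$ are
$7/6$, $41/36$ and $65/36$. Hence
\begin{equation}
\frac{d(\sigma-\sigma_{\rm Born})}{dy}=-\frac{56\eta_1^2\eta_2^2}{9\pi m^2}
\left[f_2\Bigl(y_1-\frac{89}{84}\Bigr)+f_1\Bigl(y_2-\frac{89}{84}\Bigr)
-f_1f_2\right].
\label{dy}
\end{equation}
For identical ions this does not depend on $y$. For PbPb at $\gamma_{lab}=2957$ it
equals $-1.87$~kb per unit of rapidity. The logarithmic term alone would give
$-2.18$~kb.

Three known results serve as checks. With $L=\ln2\gamma$, integration of
Eq.~(\ref{dy}) over $0<y_1<L$ gives the leading terms
\begin{equation}
-\frac{28\eta_1^2\eta_2^2}{9\pi m^2}(f_1+f_2)L^2
\qquad\mbox{and}\qquad
\frac{56\eta_1^2\eta_2^2}{9\pi m^2}f_1f_2L ,
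\end{equation}
as found in \cite{ISS} and \cite{LM01}, respectively. The third check tests the
constant $89/84$. By Eq.~(\ref{dC}), the Born rapidity distribution is
\begin{equation}
\frac{d\sigma_{\rm Born}}{dy}=\frac{56\eta_1^2\eta_2^2}{9\pi m^2}
\left[\Bigl(y_1-\frac{89}{84}\Bigr)\Bigl(y_2-\frac{89}{84}\Bigr)
+\mbox{const}\right].
\end{equation}
Its integral is $\eta_1^2\eta_2^2\,[28L^3-178L^2+O(L)]/(27\pi m^2)$, which
reproduces the first two terms of Racah's formula \cite{Racah}.

Equation~(\ref{dy}) does not determine the further terms of the total cross
section. These receive large contributions from electrons that are slow relative
to one nucleus \cite{LM09}. For such electrons Eq.~(\ref{free}) must be used, with
the photoproduction cross section at finite energy.

\section{Conclusion}

Within the standard high energy description of very peripheral collisions, we
have summed all orders in the projectile charge for one-electron observables,
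keeping the target field exactly. They lower the logarithm in the equivalent
photon number by $f(Z\alpha)$, whatever the state of the electron.

Existing first-order results for capture, excitation and ionization can therefore
be made exact in both charges without new numerical work. Bound-free pair
production is reduced by 6.1~b for PbPb at the LHC and by 4.5~b for AuAu at RHIC.
For free electrons at central rapidity, the Coulomb correction is given by
Eq.~(\ref{spectrum}), up to power corrections in the energy. Those power
corrections, the finite nuclear size, and correlations between two leptons are
not covered.

\end{document}
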